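# Rigidity of the finite dual and a strict quantization of the maximal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proposed the finite dual coalgebra as a quantized maximal spectrum, and proved that none of its proper subfunctors has the expected values on matrix algebras. We remove the subfunctor hypothesis. Over any field, an additive coalgebra-valued functor of the expected dimension on matrix algebras receives a unique natural transformation from a unique twist of the finite dual. We also construct a quotient of the finite dual that restricts exactly to the maximal spectrum on commutative affine algebras and still sends matrix algebras to matrix coalgebras. On finite-dimensional algebras it is as small as possible. The main tool is a Kochen–Specker theorem with values in an arbitrary noncommutative ring. Finally, we extend Reyes's description of the Azumaya locus in the finite dual to all algebras satisfying the identities of $d\times d$ matrices.

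## 1. Introduction

### 1.1. Prologue: the cost of a functorial spectrum

The spectrum of a commutative ring is a functor, and one would like an invariant of noncommutative rings with the same property. Sets are too small a target for it. By results of Reyes [Rey12] and of Ben-Zvi, Ma and Reyes [BMR17], a set-valued functor extending $\operatorname{Spec}$ is empty on every matrix ring $M_n(R)$ with $n\ge3$. The problem is surveyed in [Rey24].

In [Rey21], Reyes proposed enlarging the target to coalgebras over a field $k$. A set $X$ is represented by the coalgebra $kX$ with basis $X$ and $\Delta x=x\otimes x$. An algebra $A$ is represented by its finite dual
$$A^\circ=\varinjlim_{I\in\mathcal F(A)}(A/I)^*,$$
where $\mathcal F(A)$ is the set of ideals of finite codimension. Matrix algebras are now sent to the matrix coalgebras $\mathbb M^d=M_d(k)^*$. Nakamura [Nak25] has since equipped finite duals with analogues of structure sheaves.

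For a commutative affine algebra, however, $A^\circ$ records the formal neighborhood of each closed point as well as the point. So for $F=(-)^\circ$ the following square does not commute:
$$\begin{array}{ccc}\mathsf{cAff}^{\rm op}&\xrightarrow{\ \operatorname{Max}\ }&\mathsf{Set}\\ \downarrow&&\downarrow\\ \mathsf{Alg}^{\rm op}&\xrightarrow{\quad F\quad}&\mathsf{Coalg}.\end{array}\tag{1.1}$$

Two theorems support the proposal. The first [Rey21, Theorem 3.6] says that a *subfunctor* $F$ of the finite dual with $F(M_d(k))=\mathbb M^d$ for all $d$ is the whole finite dual. The second [Rey21, Theorem 4.3] locates the Azumaya locus inside $R^\circ$ when $R$ is prime, affine and module-finite over its center.

The first theorem is offered there as the reason why the failure of (1.1) must be accepted. Since it concerns only subfunctors, it leaves two questions open. Is the finite dual distinguished among functors that have no given relation to it? And can (1.1) commute for a functor with $F(M_d(k))=\mathbb M^d$?

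### 1.2. The largest and smallest quantizations

We answer both questions affirmatively, over an arbitrary field. A coalgebra-valued functor can be *twisted* by extending scalars along an endomorphism of $k$, and by reversing the comultiplication. Our main result, Theorem 3.7, includes the following statement.

> *Suppose that $F\colon\mathsf{Alg}^{\rm op}\to\mathsf{Coalg}$ sends finite products of matrix algebras to direct sums, and that $\dim F(M_d(k))=d^2$ for all $d$. Then $F$ receives a natural transformation from exactly one twist of the finite dual, and this transformation is unique.*

Reyes's subfunctor theorem is a special case (Corollary 3.10).

For the second question, we dualize the subalgebra generated by idempotents. This gives a quotient $\Sigma$ of the finite dual for which (1.1) commutes and $\Sigma(M_d(k))=\mathbb M^d$ (Theorem 3.3). Every extension of $\operatorname{Max}$ that is nonzero on matrix algebras is at least as large as $\Sigma$ on finite-dimensional algebras (Theorem 3.5). Under two further natural conditions, each functor in the displayed statement lies between the two constructions, up to twist (Corollary 3.11):
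$$A^\circ\twoheadrightarrow F(A)\twoheadrightarrow\Sigma(A).$$

These results rest on Theorem 2.3. It says that for $n\ge3$, a map from the idempotents of $M_n(k)$ to those of *any* ring, preserving the unit and orthogonal sums, is the restriction of a homomorphism plus an antihomomorphism. A version holds for $M_n(R)$ over any ring $R$. For commutative targets it reduces to the Kochen–Specker theorem of [BMR17].

Theorem 2.3 is an algebraic analogue of Dye's theorem on projections in operator algebras [Dye55, BW93, HR14, Ham15]. The closest algebraic results known to us are those of Ovchinnikov [Ovc93] on automorphisms of posets of idempotents, of Šemrl [Šem06] on self-maps of the idempotent matrices over a division ring, and of Mushtari [Mus98] on scalar measures over prime fields. The form of the conclusion goes back to Jacobson and Rickart [JR50], who begin with a Jordan homomorphism. The recent paper [GKT26] begins with a Jordan-multiplicative map on the whole matrix algebra. Our map is defined only on idempotents and its target is unrestricted.

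### 1.3. Outline of the paper

Section 2 proves the theorem on idempotents and applies it to coalgebra-valued functors. Section 3 constructs $\Sigma$ and proves the rigidity theorem. Section 4 removes the hypotheses of primeness, finite generation and module-finiteness from the Azumaya decomposition, and shows that the Azumaya summand survives in $\Sigma$.

Rings and algebras are unital, as are homomorphisms unless we say otherwise. Algebras and coalgebras are over $k$, and matrix units are written $e_{ij}$.

## 2. Colorings of idempotents

Subsection 2.1 is pure ring theory. In Subsection 2.2 we explain how a spectrum functor gives rise to a coloring.

### 2.1. A Kochen–Specker theorem with noncommutative colors

Idempotents $e,f$ are *orthogonal* if $ef=fe=0$.

**Definition 2.1.** Let $A$ and $B$ be rings. A *coloring of $A$ by $B$* is a function $\mu$ from the idempotents of $A$ to those of $B$ such that $\mu(1)=1$ and
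$$\mu(e)\mu(f)=0,\qquad \mu(e+f)=\mu(e)+\mu(f)\qquad\text{for orthogonal }e,f.$$
A map $\Phi\colon A\to B$ is *standard* if $\Phi(1)=1$ and $\Phi=\phi+\psi$, where $\phi$ is a homomorphism and $\psi$ an antihomomorphism, not necessarily unital, with $\phi(A)\psi(A)=\psi(A)\phi(A)=0$.

Kochen–Specker colorings are the case $B=\mathbb F_2$. A standard map preserves the operations $x\circ y=xy+yx$ and $xyx$.

**Lemma 2.2.** *Let $n\ge2$ and fix an index $l$. Two standard maps on $M_n(R)$ are equal if they agree on $e_{ll}$, $ae_{il}$ and $ae_{li}$ for all $a\in R$ and $i\ne l$.*

*Proof.* For distinct $i,j,l$ we have $ae_{ij}=ae_{il}\circ e_{lj}$. If $s=ae_{il}\circ e_{li}$, then $ae_{ll}=e_{ll}se_{ll}$ and $ae_{ii}=s-ae_{ll}$. ∎

Let $\mathrm{EL}_n(R)$ be the group generated by the matrices $1+ae_{ij}$ with $i\neq j$.

**Theorem 2.3.** *Let $R$ and $B$ be rings, let $n\ge3$, and let $\mu$ be a coloring of $M_n(R)$ by $B$. There is a unique standard map $\Phi\colon M_n(R)\to B$ that agrees with $\mu$ on all $\mathrm{EL}_n(R)$-conjugates of the $e_{ii}$. In particular, $B$ is a ring of $n\times n$ matrices. If $R$ is a field, then $\Phi$ agrees with $\mu$ on all idempotents.*

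*Proof.* Put $A=M_n(R)$. Throughout, $i,j,l$ denote distinct indices unless stated otherwise. The $p_i=\mu(e_{ii})$ are orthogonal idempotents with sum $1$. Define
$$d_{ij}(a)=\mu(e_{ii}+ae_{ij})-p_i .$$
The idempotents $e_{ii}+ae_{ij}$ and $e_{jj}-ae_{ij}$ are orthogonal with sum $e_{ii}+e_{jj}$, so
$$d_{ij}(a)\in(p_i+p_j)B(p_i+p_j).\tag{2.4}$$

*Step 1: additivity.* Let $e,f,g$ be pairwise orthogonal idempotents, and let $x\in eAf$ and $y\in eAg$. Then $e+x+y$, $f-x$, $g-y$ are pairwise orthogonal idempotents with sum $e+f+g$. Likewise $\mu(e+x)+\mu(f-x)=\mu(e)+\mu(f)$, and similarly for $y$. Therefore
$$\mu(e+x+y)-\mu(e)=\big(\mu(e+x)-\mu(e)\big)+\big(\mu(e+y)-\mu(e)\big).\tag{2.5}$$
Taking $(e,f,g)=(e_{ii},e_{jj},e_{ll})$ gives
$$\mu(e_{ii}+ae_{ij}+be_{il})=p_i+d_{ij}(a)+d_{il}(b).\tag{2.6}$$
Next apply (2.5) with
$$e=e_{ii},\quad f=e_{ll}+ae_{lj},\quad g=e_{jj}-ae_{lj},\quad x=e_{il}+ae_{ij},\quad y=be_{ij}.$$
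By (2.6) it reads $d_{ij}(a+b)+d_{il}(1)=d_{ij}(a)+d_{il}(1)+d_{ij}(b)$. Hence $d_{ij}$ is additive.

The idempotents $e_{ll}+ae_{il}+be_{jl}$, $e_{ii}-ae_{il}$ and $e_{jj}-be_{jl}$ are pairwise orthogonal with sum $e_{ii}+e_{jj}+e_{ll}$. This gives the column version of (2.6):
$$\mu(e_{ll}+ae_{il}+be_{jl})=p_l+d_{il}(a)+d_{jl}(b).\tag{2.7}$$

*Step 2: products.* Each of the following pairs is orthogonal:

1. $e_{ii}+ae_{il}$ and $e_{jj}+be_{jl}$;
2. $e_{jj}+ae_{ij}$ and $e_{ll}+be_{il}$;
3. $e_{ii}+ae_{ij}-abe_{il}$ and $e_{ll}+be_{jl}$;
4. $e_{ii}+ae_{ij}$ and $e_{ll}+be_{jl}-abe_{il}$.

Apply $\mu$ and multiply out, using (2.4), (2.6) and (2.7). The first two pairs give
$$d_{il}(a)d_{jl}(b)=0,\qquad d_{ij}(a)d_{il}(b)=0.\tag{2.8}$$
In view of (2.8), the third pair (in both orders) and the fourth give
$$d_{ij}(a)d_{jl}(b)=d_{il}(ab)p_l,\qquad d_{jl}(b)d_{ij}(a)=p_ld_{il}(ab),\qquad d_{ij}(a)d_{jl}(b)=p_id_{il}(ab).$$
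Thus $p_id_{il}(a)=d_{il}(a)p_l$, which forces $p_id_{il}(a)p_i=p_ld_{il}(a)p_l=0$. So we may write $d_{ij}=x_{ij}+y_{ij}$ with additive maps $x_{ij}\colon R\to p_iBp_j$ and $y_{ij}\colon R\to p_jBp_i$. Our relations become
$$\begin{aligned}x_{ij}(a)x_{jl}(b)&=x_{il}(ab), & y_{jl}(b)y_{ij}(a)&=y_{il}(ab),\\ x_{il}(a)y_{jl}(b)&=0, & y_{ij}(a)x_{il}(b)&=0.\end{aligned}\tag{2.9}$$

*Step 3: the maps $\phi$ and $\psi$.* By (2.9),
$$x_{ij}(a)x_{ji}(b)=x_{ij}(a)x_{jl}(b)x_{li}(1)=x_{il}(ab)x_{li}(1).$$
Hence $x_{ii}(a):=x_{ij}(a)x_{ji}(1)$ does not depend on $j$, and $x_{ij}(a)x_{ji}(b)=x_{ii}(ab)$. Expanding $x_{ii}$ through a third index gives
$$x_{ii}(a)x_{il}(b)=x_{il}(ab),\qquad x_{li}(a)x_{ii}(b)=x_{li}(ab),\qquad x_{ii}(a)x_{ii}(b)=x_{ii}(ab).$$
Products with mismatched inner indices vanish because the $p_i$ are orthogonal. So $\phi((a_{rs}))=\sum_{r,s}x_{rs}(a_{rs})$ is additive and multiplicative.

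The same argument in $B^{\rm op}$, with $y_{ii}(a)=y_{ji}(1)y_{ij}(a)$, produces an antihomomorphism $\psi$. By the second line of (2.9),
$$x_{ll}(1)y_{ll}(1)=x_{li}(1)\,x_{il}(1)y_{jl}(1)\,y_{lj}(1)=0,$$
$$y_{ii}(1)x_{ii}(1)=y_{ji}(1)\,y_{ij}(1)x_{il}(1)\,x_{li}(1)=0.$$
So $\phi(1)$ and $\psi(1)$ are orthogonal, and the images of $\phi$ and $\psi$ annihilate each other. The map $\Phi=\phi+\psi$ therefore preserves squares, and $\Phi(ae_{ij})=d_{ij}(a)$. In particular, $d_{ij}(1)^2=0$ *for every coloring*.

*Step 4: the diagonal.* The element $r_i=p_i-\Phi(e_{ii})$ is an idempotent in $p_iBp_i$. It is orthogonal to $\Phi(1)$, so it annihilates $\Phi(A)$ on both sides. Let $u=1+e_{ji}$ and consider the coloring $e\mapsto\mu(ueu^{-1})$. For this coloring, the element corresponding to $d_{ij}(1)$ is, by (2.7),
$$\mu(e_{jj}+e_{ij})-\mu(e_{ii}+e_{ji})=\Phi(ue_{ij}u^{-1})+r_j-r_i .$$
Its square is zero by Step 3, and direct computation shows that its square is $r_i+r_j$. Multiplying by $p_i$ gives $r_i=0$. Thus $\Phi$ is standard, and it agrees with $\mu$ on the idempotents in (2.6) and (2.7). Denote it by $\Phi_\mu$.

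*Step 5: change of basis.* Let $\gamma$ be conjugation by $1+ce_{ij}$, and choose $l\ne i,j$. Then $\gamma$ fixes $e_{ll}$. For $m\ne l$, it sends $e_{ll}+ae_{lm}$ and $e_{ll}+ae_{ml}$ to idempotents of the forms (2.6) and (2.7), respectively. So $\Phi_\mu\gamma$ and $\Phi_{\mu\gamma}$ agree on these elements, and they are equal by Lemma 2.2.

By induction, $\Phi_\mu\gamma=\Phi_{\mu\gamma}$ whenever $\gamma$ is conjugation by an element of $\mathrm{EL}_n(R)$. Evaluating at $e_{ii}$ gives $\Phi_\mu(\gamma e_{ii})=\mu(\gamma e_{ii})$. Uniqueness follows from Lemma 2.2, because $e_{ii}+ae_{ij}$ and $e_{ii}+ae_{ji}$ are $\mathrm{EL}_n(R)$-conjugate to $e_{ii}$.

The elements $\phi(e_{rs})+\psi(e_{sr})$ form a full set of $n\times n$ matrix units in $B$. Finally, over a field every idempotent is conjugate to a sum of some of the $e_{ii}$ under $\mathrm{SL}_n=\mathrm{EL}_n$. ∎

The bound $n\geq3$ is sharp. One can color $M_2(k)$ by $\mathbb F_2$ by selecting one member of each complementary pair of rank-one idempotents.

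### 2.2. The spectrum of a matrix algebra

**Definition 2.10.** A functor $F\colon\mathsf{Alg}^{\rm op}\to\mathsf{Coalg}$ *extends finite sets* if it is equipped with isomorphisms $F(k^X)\cong kX$, natural in the nonempty finite set $X$.

This applies to the finite dual and to every $F$ for which (1.1) commutes. Given such an $F$, we write $G(A)=F(A)^*$. This is a covariant functor to algebras, with $G(k^X)=k^X$.

An idempotent $e\in A$ determines a homomorphism $k^2\to A$ with $(1,0)\mapsto e$. Let $\mu_A(e)$ be the image of $(1,0)$ under the induced map $k^2\to G(A)$. For orthogonal $e,f$, the homomorphisms attached to $e$, $f$ and $e+f$ all factor through one map $k^3\to A$. The homomorphism attached to $1$ factors through $k$. Hence $\mu_A$ is a coloring of $A$ by $G(A)$. It is natural:
$$G(h)(\mu_A(e))=\mu_{A'}(h(e))\qquad\text{for }h\colon A\to A'.$$
Since $0=1$ in the zero algebra, we have $F(0)=0$, and we ignore that algebra below.

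**Corollary 2.11.** *Suppose that $F$ extends finite sets. Let $R$ be an algebra and $n\ge3$.*

1. *$F(M_n(R))\cong\mathbb M^n\otimes D$ for some coalgebra $D$.*
2. *If $F(M_n(R))\neq0$, then there is a ring homomorphism, not necessarily $k$-linear, from $R$ to a nonzero finite-dimensional $k$-algebra.*

*Proof.* Theorem 2.3 provides matrix units in $G(M_n(R))$. For each finite-dimensional subcoalgebra $C\subseteq F(M_n(R))$, their images give $C^*\cong M_n(k)\otimes T_C$, where $T_C$ is their centralizer. These isomorphisms are compatible with restriction. A coalgebra is the directed union of its finite-dimensional subcoalgebras, so (1) holds with $D=\varinjlim T_C^*$.

For (2), take $C\ne0$ and apply Theorem 2.3 to the induced coloring by $C^*$. One of $\phi,\psi$ is nonzero. Its restriction to scalar matrices maps $R$ to a nonzero corner of $C^*$, or to the opposite of such a corner. ∎

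For instance, if $\operatorname{char}k=0$ and $R$ is a Weyl algebra, then taking traces shows that every such $F$ vanishes on $M_3(R)$. So the dependence on finite-dimensional representations in [Rey21] is not peculiar to the finite dual.

## 3. The finite dual among all quantizations

We first construct the strict extension of $\operatorname{Max}$ and prove that it is minimal. We then turn to the universal property of the finite dual.

### 3.1. A strict quantization

For a finite-dimensional algebra $B$, let $E(B)$ be the subalgebra generated by its idempotents. This is a functor.

**Lemma 3.1.** *The functor $E$ preserves surjections and finite products. If $B$ is local then $E(B)=k$. If $B$ is commutative then $E(B)\cong k^{\operatorname{Max}B}$, naturally in $B$. If $B=M_d(T)$ with $d\ge2$, then $E(B)=B$.*

*Proof.* Idempotents lift along surjections of finite-dimensional algebras, which gives the first assertion. The assertions about products and local algebras are immediate. The commutative case follows from them, with an idempotent $e$ corresponding to the characteristic function of $\{\mathfrak m: e\notin\mathfrak m\}$. Finally, the elements $ae_{ij}=(e_{ii}+ae_{ij})-e_{ii}$ with $i\neq j$ generate $M_d(T)$. ∎

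**Definition 3.2.** For any algebra $A$, put
$$\Sigma(A)=\varinjlim_{I\in\mathcal F(A)}E(A/I)^*.$$

The transition maps are injective by Lemma 3.1. A homomorphism $h\colon A\to A'$ induces maps $A/h^{-1}(I')\to A'/I'$, and these make $\Sigma$ a functor. Restriction of functionals gives a natural surjection of coalgebras $\pi_A\colon A^\circ\to\Sigma(A)$.

**Theorem 3.3.** *The functor $\Sigma$ has the following properties.*

1. *$\Sigma(A)\cong k\operatorname{Max}(A)$, naturally in the commutative affine algebra $A$. Thus (1.1) commutes for $F=\Sigma$.*
2. *$\pi_A$ is an isomorphism for $A=M_d(R)$, where $d\ge2$ and $R$ is any algebra. In particular, $\Sigma(M_d(k))=\mathbb M^d$ for all $d$.*
3. *The simple subcoalgebras of $\Sigma(A)$ correspond bijectively to the maximal ideals of finite codimension in $A$.*
4. *The kernel of $\pi_A$ is spanned by the functionals that vanish at $1$ and factor through a finite-dimensional local quotient of $A$.*

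*Proof.* For commutative affine $A$, the Nullstellensatz gives $\operatorname{Max}A=\bigcup_{I\in\mathcal F(A)}\operatorname{Max}(A/I)$. So (1) follows from Lemma 3.1. So does (2), since the quotients of $M_d(R)$ are matrix algebras over quotients of $R$.

Let $B=A/I$ with $I\in\mathcal F(A)$. The map $E(B)\to\prod_{\mathfrak m}E(B/\mathfrak m)$, taken over the maximal ideals of $B$, is surjective with nilpotent kernel. Each factor is $k$ if $B/\mathfrak m$ is a division algebra, and is $B/\mathfrak m$ otherwise. Thus each factor is simple, which proves (3).

For (4) we use an observation that appears in [Bre07]. If $e\in B$ is idempotent and $\bar e=1-e$, then
$$K_e=eB\bar e+\bar eBe+eB\bar eBe+\bar eBeB\bar e$$
is an ideal. It lies in $E(B)$, because $x=(e+x)-e$ is a difference of idempotents whenever $x\in eB\bar e$ or $x\in\bar eBe$.

Let $K=\sum_eK_e$. Idempotents of $B/K$ lift to $B$, so they are central. Hence $B/K$ is a product of local algebras $L_1,\dots,L_r$, and $E(B)$ is the preimage of $k^r\subseteq\prod L_i$. A functional vanishing on $E(B)$ is therefore a sum of functionals $f_i\in L_i^*$ with $f_i(1)=0$. Conversely, a functional on a local quotient $L$ that vanishes at $1$ vanishes on $E(L)=k$, so it lies in $\ker\pi_A$. ∎

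Thus $\Sigma(A)$ is obtained from $A^\circ$ by contracting thickened points to points.

**Example 3.4.** Let $k$ be algebraically closed, and let $h\colon k[t]\to M_d(k)$ send $t$ to a matrix $a$. Let $p_\lambda$ be the projection onto the generalized $\lambda$-eigenspace of $a$ along the others. Then
$$\Sigma(h)\colon\mathbb M^d\to k\operatorname{Max}(k[t]),\qquad f\mapsto\sum_\lambda f(p_\lambda)\,[\lambda].$$
This is the usual formula for the distribution of an observable $a$ in a state $f$. For $a=e_{12}$, the image of $h^\circ$ is a nonreduced point, which is the obstacle exhibited in [Rey21, §3.1]. The image of $\Sigma(h)$ is just the point $0$.

**Theorem 3.5.** *Suppose that $F$ extends finite sets and that $F(M_d(k))\ne0$ for all $d$. Then $\dim F(A)\ge\dim\Sigma(A)$ for every finite-dimensional algebra $A$.*

*Proof.* Choose an embedding $\iota\colon A\to M_d(k)$ with $d\geq3$. Extend $\mu_{M_d(k)}$ to a standard map $\phi+\psi$ by Theorem 2.3. Suppose first that $z=\phi(1)\neq0$.

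Choose a basis $w_1,\dots,w_m$ of $E(A)$ consisting of products of idempotents. Replace each factor $e$ of $w_i$ by $\mu_A(e)$ to obtain $\tilde w_i\in G(A)$. Then $z\cdot G(\iota)(\tilde w_i)=\phi(\iota w_i)$. So a relation $\sum c_i\tilde w_i=0$ with $c_i\in k$ implies $\sum c_i\phi(\iota w_i)=0$.

Every linear endomorphism of $M_d(k)$ has the form $x\mapsto\sum_ra_rxb_r$. Fix $j$, and choose one that sends each $\iota w_i$ to $\delta_{ij}1$. Multiply the last relation on the left by $\phi(a_r)$ and on the right by $\phi(b_r)$, and sum over $r$. We obtain $c_jz=0$, so $c_j=0$. Hence $\dim G(A)\ge m$.

If $\phi=0$, use $\psi$ instead and reverse the order of all products. ∎

### 3.2. Rigidity of the finite dual

Let $\sigma\colon k\to k$ be a field endomorphism. For a vector space, algebra or coalgebra $V$, write $V^\sigma=k\otimes_{\sigma,k}V$ and $v^\sigma=1\otimes v$. We identify $M_d(k)^\sigma$ with $M_d(k)$, so that $x\mapsto x^\sigma$ applies $\sigma$ to each entry.

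A *twist* $\tau$ is an endomorphism $\sigma$ together with a sign. For a coalgebra $C$, let $C^\tau$ be $C^\sigma$ or its co-opposite, according to the sign. Twisting does not change the isomorphism class of $kX$ or of $\mathbb M^d$.

**Definition 3.6.** A functor $F\colon\mathsf{Alg}^{\rm op}\to\mathsf{Coalg}$ is *additive* if $F(k)\cong k$ and the map $\bigoplus F(S_i)\to F(\prod S_i)$ induced by the projections is bijective for all matrix algebras $S_1,\dots,S_r$ over $k$.

An additive functor extends finite sets, by way of the projections $k^X\to k$. The finite dual, $\Sigma$, and their twists are additive.

**Theorem 3.7.** *Let $F$ be an additive functor with $0<\dim F(M_d(k))<2d^2$ for all $d\ge3$. Then there is exactly one twist $\tau$ for which there exists a natural transformation*
$$\eta_A\colon(A^\circ)^\tau\to F(A),$$
*and $\eta$ is unique. It is an isomorphism on $M_d(k)$ for $d\ge3$, and $\ker\eta_A\subseteq\ker\pi_A^\tau$ for every finite-dimensional $A$.*

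*Proof.* Abbreviate $M_d=M_d(k)$.

*Step 1: the twist.* For $d\ge3$, extend $\mu_{M_d}$ to a standard map $\Phi_d=\phi+\psi\colon M_d\to G(M_d)$. By Theorem 2.3, the dimension of $G(M_d)$ is a multiple of $d^2$, so it equals $d^2$. If $\phi\neq 0$, then the $\phi(e_{ij})$ are $d^2$ linearly independent elements. The same holds for $\psi$, in an orthogonal corner. Hence exactly one of the two maps is nonzero, and the $\Phi_d(e_{ij})$ form a basis of $G(M_d)\cong M_d$.

For $\lambda\in k$, the element $\Phi_d(\lambda1)$ commutes with this basis, so it is a scalar $\sigma_d(\lambda)$. Then $\sigma_d$ is an endomorphism of $k$, and $\Phi_d(\lambda x)=\sigma_d(\lambda)\Phi_d(x)$.

Let $\iota\colon M_d\to M_{dm}$ be an algebra embedding. The additive maps $G(\iota)\Phi_d$ and $\Phi_{dm}\iota$ agree on idempotents, and hence on $e_{11}$ and on all $\lambda e_{12}$. Both are injective, and $G(\iota)$ is $k$-linear, so $\sigma_d=\sigma_{dm}$. Moreover $\Phi_d(e_{11})\Phi_d(e_{12})\neq0$ precisely when $\Phi_d$ is multiplicative. So $\Phi_d$ is multiplicative if and only if $\Phi_{dm}$ is.

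Comparing $d$ and $d'$ through $dd'$, we see that $\sigma=\sigma_d$ and the sign are independent of $d$. After replacing $F$ by its co-opposite if necessary, we may assume that every $\Phi_d$ is multiplicative.

*Step 2: products of matrix algebras.* Let $\mathcal S$ be the class of algebras isomorphic to finite products of algebras $M_d$ with $d\ge3$. The map $c\otimes x\mapsto c\,\Phi_d(x)$ is an algebra isomorphism $M_d^\sigma\to G(M_d)$. Inverting it and using additivity, we obtain for each $S\in\mathcal S$ an algebra isomorphism $\theta_S\colon G(S)\to S^\sigma$ with
$$\theta_S(\mu_S(e))=e^\sigma\quad\text{for all idempotents }e\in S.\tag{3.8}$$
The $e^\sigma$ generate $S^\sigma$ by Lemma 3.1, so the $\mu_S(e)$ generate $G(S)$. Consequently (3.8) determines $\theta_S$, and $\theta$ is natural for all homomorphisms between members of $\mathcal S$.

*Step 3: finite-dimensional algebras.* This step is a Tannakian reconstruction. It uses the passage from direct sums and similarities to intertwiners that is familiar from free function theory [KVV14].

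Let $A$ be finite-dimensional and let $g\in G(A)$. For each finite-dimensional representation $\rho_V\colon A\to\operatorname{End}V$ with $\dim V\ge3$, put
$$g_V=\theta_{\operatorname{End}V}\big(G(\rho_V)(g)\big)\in\operatorname{End}(V^\sigma).$$
The representation $V\oplus W$ factors through $\operatorname{End}V\times\operatorname{End}W\in\mathcal S$. Naturality for the two projections and for the block-diagonal embedding gives $g_{V\oplus W}=g_V\oplus g_W$.

If $u$ is a module automorphism of $V$, naturality for conjugation by $u$ shows that $u^\sigma$ commutes with $g_V$. For a module map $t\colon V\to W$, apply this to the automorphism $(v,w)\mapsto(v,w+tv)$ of $V\oplus W$. We obtain
$$t^\sigma g_V=g_Wt^\sigma.$$

Let $P$ be the free left module $A^3$. The maps $t^\sigma$ with $t\in\operatorname{End}_A(P)$ span $\operatorname{End}_{A^\sigma}(P^\sigma)$, whose commutant is $A^\sigma$ acting on the left. So $g_P$ is the action of a unique element $\theta_A(g)\in A^\sigma$. Every vector of every $V$ lies in the image of a module map $P\to V$. Therefore
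$$\rho_V^\sigma\circ\theta_A=\theta_{\operatorname{End}V}\circ G(\rho_V)\qquad\text{for all such }V.\tag{3.9}$$

Taking $V$ faithful shows that $\theta_A$ is an algebra homomorphism satisfying (3.8). In particular it agrees with the earlier definition on $\mathcal S$. Given $h\colon A\to A'$, apply (3.9) to a faithful $A'$-module and to its restriction to $A$. This gives $h^\sigma\theta_A=\theta_{A'}G(h)$, so $\theta$ is natural.

*Step 4: dualizing.* The image $C\subseteq F(A)$ of $F(\rho_P)$ is a finite-dimensional subcoalgebra, and $\ker G(\rho_P)=C^\perp$. By (3.9), $\theta_A$ factors through $C^*$. It is therefore the transpose of a unique coalgebra map $\eta_A\colon(A^*)^\sigma\to F(A)$, which is natural in $A$. By (3.8) the image of $\theta_A$ contains $E(A)^\sigma$, so $\ker\eta_A\subseteq\ker\pi_A^\sigma$.

For an arbitrary algebra $A$, the composites
$$((A/I)^*)^\sigma\xrightarrow{\ \eta_{A/I}\ }F(A/I)\longrightarrow F(A)\qquad(I\in\mathcal F(A))$$
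are compatible, and they define $\eta_A$ on $(A^\circ)^\sigma$. Naturality for $h\colon A\to A'$ follows from naturality for the maps $A/h^{-1}(I')\to A'/I'$.

*Step 5: uniqueness.* Let $\eta'$ be a natural transformation to $F$ from a twist of the finite dual, with endomorphism $\sigma'$. Let $\theta'$ be its transpose on finite-dimensional algebras. Then $\theta'$ is the identity on $k$, and hence on $k^2$ by naturality for the two projections. It follows that $\theta'_A(\mu_A(e))=e^{\sigma'}$ for all idempotents $e$.

On $M_3$, the linear map $\theta'\theta^{-1}$ thus fixes $e_{11}$ and $e_{12}$, and it sends $\sigma(\lambda)e_{12}$ to $\sigma'(\lambda)e_{12}$. So it is not antimultiplicative, and $\sigma'=\sigma$. The two twists coincide.

Now $\theta'=\theta$ on $\mathcal S$ by Step 2. Equality on all finite-dimensional algebras follows by embedding them in members of $\mathcal S$. Finally $\eta'=\eta$ in general, since $A^\circ$ is the union of the $(A/I)^*$. ∎

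**Corollary 3.10.** *Let $F$ be as in Theorem 3.7, and let $j\colon F\to(-)^\circ$ be any natural transformation. Then $\tau$ is trivial and $j\eta$ is the identity. Thus the finite dual is a retract of $F$.*

*Proof.* Apply the uniqueness assertions of Theorem 3.7, for the finite dual itself, to $j\eta$. ∎

A subfunctor of the finite dual with $F(M_d(k))=\mathbb M^d$ for all $d$ is additive, because $F(\prod S_i)$ contains each $S_i^*$. Taking $j$ to be the inclusion recovers [Rey21, Theorem 3.6].

We next impose two conditions, both satisfied by the finite dual and by $\Sigma$. The first is a form of lying over, and the second says that elements of $F(A)$ have finite support.

- **(L)** $F$ sends injective homomorphisms of finite-dimensional algebras to surjections.
- **(S)** The map $\varinjlim_{I\in\mathcal F(A)}F(A/I)\to F(A)$ is bijective for every $A$.

**Corollary 3.11.** *Let $F$ be as in Theorem 3.7, and assume (L) and (S). Then $\pi^\tau$ factors into natural surjections*
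$$(A^\circ)^\tau\xrightarrow{\ \eta_A\ }F(A)\longrightarrow\Sigma(A)^\tau.$$
*Moreover, $\eta$ is an isomorphism if and only if $\dim F(k[t]/(f))=\deg f$ for every nonconstant polynomial $f$.*

*Proof.* Keep the normalization of the previous proof, and let $A$ be finite-dimensional. By (L), $G(\rho_P)$ is injective. So $\theta_A$ is injective by (3.9), and $\eta_A$ is surjective. Since $\ker\eta_A\subseteq\ker\pi_A^\tau$, we obtain the factorization. It passes to all algebras by (S) and exactness of directed limits.

The dimension condition is clearly necessary. If it holds, then $\theta$ is bijective on each $k[t]/(f)$. Every element $a$ of a finite-dimensional algebra $A$ generates a subalgebra of this form, so $a^\sigma$ lies in the image of $\theta_A$. Hence $\theta_A$ is bijective, and (S) finishes the proof. ∎

The last assertion characterizes the finite dual, up to twist, with no comparison map assumed. The next example shows that additivity cannot be dropped from Theorem 3.7.

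**Example 3.12.** Let $g(A)\ge0$ be the greatest common divisor of the dimensions of the finite-dimensional $A$-modules. A homomorphism $A\to A'$ forces $g(A)\mid g(A')$. Put $N(0)=0$, and for $g=\prod p^{v_p}$ put $N(g)=\bigotimes_pM_p(k)^{\otimes v_p}$. Appending identity factors makes $N$ a functor on the divisibility poset.

Then $F(A)=N(g(A))^*$ is a functor with $F(M_d(k))\cong\mathbb M^d$, on which all automorphisms act trivially. A natural transformation from a twisted finite dual would give a homomorphism from $N(d)$ into the conjugation invariants of $M_d(k)^\sigma$. These invariants are the scalars, so this is impossible for $d\geq2$.

## 4. Algebras satisfying matrix identities

In this section **$k$ is algebraically closed**. We show that the decomposition of [Rey21, Theorem 4.3] depends only on polynomial identities. The splitting over the center follows the method of that paper. For Azumaya algebras, see also Le Bruyn [LB12].

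### 4.1. The Azumaya summand

We use three standard results.

- There is a multilinear polynomial $c(x_1,\dots,x_m)$ whose values on $M_d(k)$ are scalar and not all zero [Raz73]. It vanishes on matrices of size less than $d$ over any extension field.
- A $k$-algebra that satisfies the identities of $M_d(k)$, and has no nonzero representation of dimension less than $d$ over any extension field, is Azumaya of rank $d^2$ over its center [Art69, Pro72].
- The ideals of an Azumaya algebra correspond bijectively, by extension, to those of its center. Over a henselian local ring with algebraically closed residue field, an Azumaya algebra is a matrix algebra [Mil80, §IV.1].

For a $k$-scheme $U$, the coalgebra of distributions is $\operatorname{Dist}(U)=\bigoplus_{x\in U(k)}(\mathcal O_{U,x})^\circ$; see [Tak74] and [Rey21, §2.3].

Let $R$ satisfy the identities of $M_d(k)$, as does every prime PI algebra of PI degree $d$. The values of $c$ on $R$ span an ideal $\mathfrak c$ of the center $Z$. Let $U_R\subseteq\operatorname{Spec}Z$ be the open complement of $V(\mathfrak c)$. Let $N$ be the intersection of the annihilators of the simple $R$-modules of dimension less than $d$, with $N=R$ if there are none. Note that $\mathfrak c\subseteq N$.

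**Theorem 4.1.** *For every algebra $R$ satisfying the identities of $M_d(k)$,*
$$R^\circ\cong\varinjlim_{i}\,(R/N^i)^\circ\ \oplus\ \big(\mathbb M^d\otimes\operatorname{Dist}(U_R)\big).$$
*If $d\ge2$, then the second summand is also a direct summand of $\Sigma(R)$. Its twist by $\tau$ is a direct summand of $F(R)$ for every $F$ as in Corollary 3.11.*

*Proof.* The image of $Z$ in a finite-dimensional quotient $B$ of $R$ is a product of local algebras with residue field $k$. This splits $B$, compatibly with passage to further quotients, into factors each killed by a power of a maximal ideal $\mathfrak m$ with $Z/\mathfrak m=k$. The finite-dimensional quotients of $R$ killed by a power of $\mathfrak m$ are exactly the finite-dimensional quotients of $R_{\mathfrak m}$. Hence
$$R^\circ=\bigoplus_{Z/\mathfrak m=k}(R_{\mathfrak m})^\circ .$$

All the ideals $\mathfrak m$ occurring in $B$ contain $\mathfrak c$ if and only if the image of $\mathfrak c$ in $B$ is nilpotent. In that case $c$ vanishes on each simple quotient $M_r(k)$ of $B$, so $r<d$. Then $N$ maps into the radical of $B$, and its image is nilpotent. The converse holds because $\mathfrak c\subseteq N$. So the summands with $\mathfrak m\supseteq\mathfrak c$ add up to $\varinjlim_i(R/N^i)^\circ$.

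Now suppose that some value $\gamma=c(r_1,\dots,r_m)$ lies outside $\mathfrak m$. Since $k$ is infinite, the identities of $M_d(k)$ follow from multihomogeneous ones, so they hold in $R_{\mathfrak m}$. As $\gamma$ is a unit, $R_{\mathfrak m}$ has no nonzero representation of dimension less than $d$. It is therefore Azumaya of rank $d^2$ over its center. That center is $Z_{\mathfrak m}$: if $\zeta=r/s$ is central, then
$$\zeta\gamma=s^{-1}c(rr_1,r_2,\dots,r_m)\in Z_{\mathfrak m}.$$
The ideals of finite codimension in $R_{\mathfrak m}$ are thus the $JR_{\mathfrak m}$ with $J\in\mathcal F(Z_{\mathfrak m})$.

Let $Z^h$ be the henselization of $Z_{\mathfrak m}$, and fix an isomorphism $R_{\mathfrak m}\otimes_{Z_{\mathfrak m}}Z^h\cong M_d(Z^h)$. Each nonzero $Z_{\mathfrak m}/J$ is artinian local and hence henselian, so the quotient map extends uniquely to a local homomorphism $Z^h\to Z_{\mathfrak m}/J$. We obtain compatible isomorphisms $R_{\mathfrak m}/JR_{\mathfrak m}\cong M_d(Z_{\mathfrak m}/J)$, whence
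$$(R_{\mathfrak m})^\circ\cong\mathbb M^d\otimes(Z_{\mathfrak m})^\circ.$$
Summing over $\mathfrak m\in U_R(k)$ gives the second summand.

Let $d\ge2$. By Lemma 3.1, $E(B)$ contains every factor of $B$ belonging to a point of $U_R$. So $\ker\pi_R$ lies in the first summand, which proves the claim about $\Sigma(R)$. The claim about $F(R)$ follows from Corollary 3.11, since $\eta_R$ is surjective with kernel inside $\ker\pi_R^\tau$. ∎

Suppose that $R$ is prime of PI degree $d$, affine, and module-finite over $Z$. The proof shows that a maximal ideal $\mathfrak m$ lies in $U_R$ only if $R/\mathfrak mR\cong M_d(k)$, and the converse holds because $c$ does not vanish on $M_d(k)$. So $U_R$ is the Azumaya subscheme of [Rey21], and we recover Theorem 4.3 of that paper.

**Example 4.2.** Let $T=k[x,y]$ and
$$R=\begin{pmatrix}T&yT\\ T&k+yT\end{pmatrix}.$$
This prime algebra is generated by $e_{11}$, $xe_{11}$, $ye_{12}$ and $e_{21}$. Its center $k+yT$ is not noetherian, so $R$ is not module-finite over it, by the Artin–Tate lemma.

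Modulo $y$ the matrices are triangular, so $\mathfrak c\subseteq yT$. On the other hand, $R[y^{-1}]=M_2(T[y^{-1}])$. A prime of the center containing $y$ contains $(yT)^2$ and hence $yT$. Therefore $U_R=\operatorname{Spec}k[x,y^{\pm1}]$, and both $R^\circ$ and $\Sigma(R)$ have $\mathbb M^2\otimes k[x,y^{\pm1}]^\circ$ as a direct summand.

### 4.2. Further discussion

Theorem 3.3(4) describes $\Sigma$ for the quantum plane $R=k\langle x,y\mid yx=qxy\rangle$ with $q\neq0,1$. If $x$ is invertible in a finite-dimensional local quotient, then conjugation by $x$ is unipotent. It multiplies $y$ by $q^{-1}$, so $y=0$ in that quotient. The same holds with the variables exchanged.

Thus $\pi_R$ contracts the formal neighborhood of the origin and, at every other point of an axis, the formal neighborhood within that axis. Nothing else is lost. In particular, when $q$ is a root of unity, the entire Azumaya summand found in [Rey21, §4.2] remains.

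We have not classified the functors lying between the finite dual and $\Sigma$, and $\Sigma$ is not the only one for which (1.1) commutes. Replacing $E(B)$ by its sum with the ideal generated by commutators gives another. We also do not know for which rings $R$ the map $\Phi$ of Theorem 2.3 must agree with $\mu$ on every idempotent of $M_n(R)$.

## References

- [Art69] M. Artin, *On Azumaya algebras and finite dimensional representations of rings*, J. Algebra 11 (1969), 532–563.
- [BMR17] M. Ben-Zvi, A. Ma and M. Reyes, *A Kochen–Specker theorem for integer matrices and noncommutative spectrum functors*, with an appendix by A. Chirvasitu, J. Algebra 491 (2017), 280–313.
- [Bre07] M. Brešar, *Characterizing homomorphisms, derivations and multipliers in rings with idempotents*, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 9–21.
- [BW93] L. J. Bunce and J. D. M. Wright, *On Dye's theorem for Jordan operator algebras*, Exposition. Math. 11 (1993), 91–95.
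- [Dye55] H. A. Dye, *On the geometry of projections in certain operator algebras*, Ann. of Math. 61 (1955), 73–89.
- [GKT26] I. Gogić, M. Kazalicki and M. Tomašević, *Jordan rigidity of full matrix algebras*, arXiv:2606.16666.
- [Ham15] J. Hamhalter, *Dye's theorem and Gleason's theorem for AW\*-algebras*, arXiv:1408.4597.
- [HR14] C. Heunen and M. L. Reyes, *Active lattices determine AW\*-algebras*, J. Math. Anal. Appl. 416 (2014), 289–313.
- [JR50] N. Jacobson and C. E. Rickart, *Jordan homomorphisms of rings*, Trans. Amer. Math. Soc. 69 (1950), 479–502.
- [KVV14] D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, Amer. Math. Soc., 2014.
- [LB12] L. Le Bruyn, *Representation stacks, D-branes and noncommutative geometry*, Comm. Algebra 40 (2012), 3636–3651.
- [Mil80] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.
- [Mus98] D. Kh. Mushtari, *The Gleason theorem for the field of rational numbers and residue fields*, Math. Notes 64 (1998), 506–512.
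- [Nak25] S. Nakamura, *A ringed-space-like structure on coalgebras for noncommutative algebraic geometry*, arXiv:2506.14689.
- [Ovc93] P. G. Ovchinnikov, *Automorphisms of the poset of skew projections*, J. Funct. Anal. 115 (1993), 184–189.
- [Pro72] C. Procesi, *On a theorem of M. Artin*, J. Algebra 22 (1972), 309–315.
- [Raz73] Yu. P. Razmyslov, *On a problem of Kaplansky*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 483–501.
- [Rey12] M. L. Reyes, *Obstructing extensions of the functor Spec to noncommutative rings*, Israel J. Math. 192 (2012), 667–698.
- [Rey21] M. L. Reyes, *The finite dual coalgebra as a quantization of the maximal spectrum*, arXiv:2111.07081. Numbering refers to the version of January 2024.
- [Rey24] M. L. Reyes, *A tour of noncommutative spectral theories*, arXiv:2409.08421.
- [Šem06] P. Šemrl, *Maps on idempotent matrices over division rings*, J. Algebra 298 (2006), 142–187.
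- [Tak74] M. Takeuchi, *Tangent coalgebras and hyperalgebras. I*, Japan. J. Math. 42 (1974), 1–143.
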